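\documentclass[envcountsame,envcountsect,runningheads]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\lo}[1]{\mathsf{#1}}
\newcommand{\KM}{\lo{KM}}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\PSPACE}{\mathrm{PSPACE}}
\newcommand{\TOWER}{\mathrm{TOWER}}
\newcommand{\tow}{\mathrm{tow}}
\newcommand{\lit}{\mathrm{lit}}
\newcommand{\aux}{\mathrm{aux}}
\newcommand{\req}{\mathrm{req}}
\newcommand{\sg}{\mathrm{sg}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\Min}{\mathrm{Min}}
\newcommand{\In}{\mathrm{In}}
\newcommand{\Meet}{\mathrm{Meet}}
\newcommand{\Both}{\mathrm{Both}}
\newcommand{\Full}{\mathrm{Full}}
\newcommand{\Neq}{\mathrm{Neq}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cf}{\mathbf{f}}
\newcommand{\ct}{\mathbf{t}}

\title{On the Complexity of McKinsey-Type Modal Logics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
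\maketitle

\begin{abstract}
The McKinsey logic $\KM$, axiomatized by $\Box\Diamond p\to\Diamond\Box p$, has been known to be decidable since 1975, but its complexity has remained open. We prove that it is $\TOWER$-complete. In particular, no fixed stack of exponentials bounds the time needed to decide it. This is one case of a dichotomy: every consistent logic axiomatized by finitely many formulas $\Box\beta\to\Diamond\gamma$, with $\beta$ and $\gamma$ of rank one, is either the $\PSPACE$-complete logic $\lo D$ or is $\TOWER$-complete, and a simple test on the axioms tells which. We also show that all of the $\TOWER$-complete logics have an undecidable global consequence relation.
\end{abstract}

\section{Introduction}

Ladner's results~\cite{lad77} set the expectation for the complexity of modal logics with one operator. Satisfiability is $\NP$-complete for some familiar systems, such as $\lo{S5}$, and $\PSPACE$-complete for others, such as $\lo K$, $\lo T$ and $\lo{S4}$. Later work has tried to explain this pattern for whole families of logics. Schr\"oder and Pattinson~\cite{sp06} derive $\PSPACE$ upper bounds from axioms of \emph{rank one}, where each variable lies under exactly one modal operator. Hemaspaandra and Schnoor~\cite{hs08} study \emph{elementary} logics, which are given by a first-order condition on frames. They prove that a universal Horn condition always leads to a problem that is in $\NP$ or $\PSPACE$-hard, and they ask what happens beyond Horn clauses and universal quantifiers.

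Universal conditions have since been studied in depth. Michaliszyn, Otop and Kiero\'nski~\cite{mok15} proved the missing $\PSPACE$ upper bounds for the Horn case, and universal conditions that imply transitivity stay within nondeterministic exponential time~\cite{mo13}. Other universal conditions give undecidable logics~\cite{hs11,mok15}, and Michaliszyn~\cite{mic26} recently showed that no algorithm recognizes the decidable ones. Less is known about axioms that demand the \emph{existence} of worlds. Recent progress concerns density axioms~\cite{ol24,gas26}.

A classical axiom of this existential kind is the McKinsey formula
$$\Box\Diamond p\to\Diamond\Box p.$$
It is the standard example of an axiom that the usual methods cannot handle. It has no first-order equivalent~\cite{vb75,gol75}, and the logic $\KM$ that it axiomatizes is not canonical, hence not elementary~\cite{gol91}. Fine~\cite{fin75} proved that $\KM$ has the finite model property and is decidable. The size of his models is a tower of exponentials whose height grows with the modal depth of the input. From below, Ladner's reduction gives $\PSPACE$-hardness. To our knowledge, this gap has not been narrowed since. See~\cite{wz07} for a survey of decision problems that discusses Fine's method.

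We close the gap, and we do so for all axioms of the same shape. Call a logic \emph{McKinsey-type} if it is axiomatized by finitely many formulas $\Box\beta\to\Diamond\gamma$ with $\beta$ and $\gamma$ of rank one. Equivalently, each axiom is a rank-one formula with one diamond in front. Besides $\KM$, this class contains Lemmon's logics~\cite{lem77}
$$\KM_k=\lo K\oplus\Diamond\bigwedge_{i=1}^k(\Diamond p_i\to\Box p_i)\qquad(k\ge1).$$

The paper has two main results. First, every consistent McKinsey-type logic is either the logic $\lo D$ of serial frames or $\TOWER$-complete (Theorem~\ref{thm:main}). So $\KM$ cannot be decided in $k$-fold exponential time for any $k$, and the tower in Fine's construction is unavoidable. Second, in each $\TOWER$-complete case the global consequence relation is undecidable (Theorem~\ref{thm:global}). Both lower bounds are unconditional.

Lower bounds beyond every fixed stack of exponentials were known for two-dimensional logics such as $\lo K\times\lo K$~\cite{gjl15}. A decidable logic whose global satisfiability problem is undecidable was constructed in~\cite{hem96}. Here both phenomena come from a textbook axiom with one operator, one variable and depth two. Our classification does not extend that of~\cite{hs08} to further first-order conditions. It treats a class of existential, non-Horn axioms that in general have no first-order description.

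A McKinsey-type axiom says that a hypergraph attached to each world cannot be colored. This link to chromatic numbers was already used by Goldblatt and Hodkinson~\cite{gh07}. We turn it into an unsatisfiability test for a set of clauses, and we let each world act as a test, as a clause in the test one level up, and as a variable in the test two levels up. The main obstacle is that a model may give a world more successors than intended. We overcome it by adapting the color reduction of Cole and Vishkin~\cite{cv86}, in the weak form used by Naor and Stockmeyer~\cite{ns95}.

Section~\ref{sect:prelim} fixes notation and the problem that we reduce from. Section~\ref{sect:frames} describes the frames of McKinsey-type logics and recalls the upper bound. In Section~\ref{sect:lower} we introduce clause systems, express them by modal formulas (Sections~\ref{sect:systems} and~\ref{sect:formulas}), and show that they can evaluate sentences of finite type theory (Sections~\ref{sect:programs} and~\ref{sect:quantifiers}). The dichotomy follows in Section~\ref{sect:main}, undecidability in Section~\ref{sect:global}, and consequences in Section~\ref{sect:applications}. Section~\ref{sect:conclusion} lists open questions.

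\section{Preliminaries}\label{sect:prelim}

\subsection{Basic Concepts and Notation}

We use standard modal terminology~\cite{brv01}. In a frame $(W,R)$, the set of successors of $x$ is $R(x)$, and $x$ \emph{sees} the worlds in $R(x)$. We write $\lo K\oplus\Delta$ for the least normal logic containing $\Delta$, and $\lo D=\lo K\oplus\Diamond\top$. An \emph{$L$-frame} is a frame on which the logic $L$ is valid. A formula $\phi$ is \emph{$L$-satisfiable} if $\neg\phi\notin L$. We abbreviate $\chi\wedge\Box\chi\wedge\dots\wedge\Box^n\chi$ by $\Box^{\le n}\chi$. The formula $\phi$ is a \emph{global consequence} of $\chi$ in $L$ if $\Box^{\le n}\chi\to\phi\in L$ for some $n$. Equivalently, $\phi$ is derivable from $L\cup\{\chi\}$ by modus ponens and necessitation.

\begin{definition}
A formula has \emph{rank one} if it is a Boolean combination of formulas $\Diamond\pi$ with $\pi$ propositional. A \emph{McKinsey-type logic} is a logic $\lo K\oplus\{\Diamond\alpha\mid\alpha\in\Gamma\}$, where $\Gamma$ is a finite nonempty set of formulas of rank one.
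\end{definition}

This agrees with the introduction, since $\Box\beta\to\Diamond\gamma$ is equivalent to $\Diamond(\beta\to\gamma)$. For $\KM$ we have $\Gamma=\{\Diamond p\to\Box p\}$. Every McKinsey-type logic contains $\lo D$. For a fixed logic $L$, we study the following problem.

\medskip
\begin{tabular}{ll}
\textit{Problem:} & $L$-\textsf{SAT}\\
\textit{Input:} & A modal formula $\phi$\\
\textit{Question:} & Is $\phi$ $L$-satisfiable?
\end{tabular}
\medskip

Let $\tow(0)=1$ and $\tow(k+1)=2^{\tow(k)}$. The class $\TOWER$ consists of the problems decidable in time $\tow(e(n))$ for some elementary recursive function $e$. Completeness refers to many-one reductions computable in elementary recursive time~\cite{sch16}.

\subsection{The Theory of Finite Types}

Let $V_0$ be a one-element set and $V_{i+1}=\mathcal P(V_i)$, so that $|V_i|=\tow(i)$. In a \emph{typed sentence}, each variable has a type $i$, written in unary, and ranges over $V_i$. The atomic formulas are $x\in y$, where the type of $y$ is one more than the type of $x$. Boolean connectives and quantifiers are unrestricted. The next fact goes back to Meyer and Statman~\cite{sta79}; see also~\cite{mai92}.

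\begin{proposition}\label{prop:types}
Deciding whether a typed sentence is true is $\TOWER$-hard.
\end{proposition}

\begin{proof}
Let $<_0$ be empty, and let $b<_{i+1}b'$ abbreviate
$$\exists a\,\bigl(a\notin b\wedge a\in b'\wedge\forall a'\,(a<_ia'\to(a'\in b\leftrightarrow a'\in b'))\bigr).$$
This defines a linear order on each $V_k$, and hence equality, by formulas of size polynomial in $k$. Using Kuratowski pairs, a binary relation on $V_k$ is an element of $V_{k+3}$, and membership of a pair in it is definable. Suppose that a Turing machine stops on input $w$ within fewer than $\tow(k)$ steps, where $k\ge|w|$. Its computation table is a fixed number of binary relations on the ordered set $V_k$. The usual local conditions on this table give a typed sentence of size polynomial in $k$ that is true exactly if $w$ is accepted. \qed
\end{proof}

\section{About Frames and Colorings}\label{sect:frames}

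\subsection{Templates}

A \emph{template} is a finite set $Q$ of \emph{colors} together with a family $\cB$ of nonempty subsets of $Q$. We usually denote it by $\cB$ alone. A \emph{$\cB$-coloring at} a world $x$ is a map $f\colon W\to Q$ such that $f[R(y)]\in\cB$ for all $y\in R(x)$.

Let $\alpha$ have rank one, and let $Q_\alpha$ be the set of truth assignments to its variables. Whether $\alpha$ holds at $y$ depends only on the set of assignments that occur in $R(y)$. Let $\cB_\alpha$ consist of the nonempty sets of assignments for which $\alpha$ is false. A valuation is just a map $W\to Q_\alpha$, which gives the following.

\begin{proposition}\label{prop:frames}
A frame validates $\Diamond\alpha$ if and only if every world has a successor and there is no $\cB_\alpha$-coloring at any world.
\end{proposition}

For $\KM$ we get $Q_\alpha=\{0,1\}$ and $\cB_\alpha=\{\{0,1\}\}$. So the McKinsey axiom says that for each $x$, the hypergraph with the edges $R(y)$, $y\in R(x)$, is not $2$-colorable.

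The \emph{templates of} $L=\lo K\oplus\{\Diamond\alpha\mid\alpha\in\Gamma\}$ are the $\cB_\alpha$ with $\alpha\in\Gamma$. We call $L$ \emph{proper} if none of them contains a singleton and at least one of them is nonempty.

\begin{proposition}\label{prop:trivial}
If a template of $L$ contains a singleton, then $L$ is inconsistent. If all templates of $L$ are empty, then $L=\lo D$.
\end{proposition}

\begin{proof}
Let $\{q\}\in\cB_\alpha$, and obtain $\alpha'$ from $\alpha$ by substituting the constants given by $q$. Then $\neg\alpha'\in\lo D\subseteq L$ and $\Diamond\alpha'\in L$, so $L$ is inconsistent. If $\cB_\alpha$ is empty, then $\alpha$, and hence $\Diamond\alpha$, belongs to $\lo D$. \qed
\end{proof}

A world is \emph{thin} if it has exactly one successor. If $x$ sees a thin world and $\cB$ contains no singleton, there is no $\cB$-coloring at $x$. In particular, a single reflexive world is a frame for every proper logic.

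\subsection{Finite Models}

The upper bound is a special case of Fine's theorem on uniform axioms. We include the argument for the sake of the size estimate.

\begin{theorem}[\cite{fin75}]\label{thm:fine}
Let $L$ be proper. Every $L$-satisfiable formula $\phi$ holds at some world of a model on an $L$-frame with at most $\tow(O(|\phi|))$ worlds. Hence $L$-\textsf{SAT} is in $\TOWER$.
\end{theorem}

\begin{proof}
Let $\phi$ have $n$ variables and modal depth $d$. The formulas of depth at most $i$ in these variables form a finite Boolean algebra modulo $L$. Let $W_i$ be its set of atoms. Then $|W_0|\le2^n$ and $|W_{i+1}|\le2^{n+|W_i|}$. Take the disjoint union of $W_0,\dots,W_d$ and one more world $o$. Let $a\in W_{i+1}$ see $b\in W_i$ if $a\to\Diamond b\in L$, and let the worlds of $W_0\cup\{o\}$ see only $o$. Make a variable $p$ true at an atom $a$ if $a\to p\in L$.

By induction, a formula $\psi$ of depth at most $i$ holds at $a\in W_i$ if and only if $a\to\psi\in L$. The step for $\Diamond\psi'$ uses that $\psi'$ is equivalent to a disjunction of atoms from $W_{i-1}$. So $\phi$ holds somewhere in $W_d$, and every world has a successor because $\Diamond\top\in L$.

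The worlds of $W_1\cup W_0\cup\{o\}$ see a thin world. At $a\in W_{i+2}$, the truth of an axiom $\Diamond\alpha$ depends only on the valuation on $W_i$. Every subset of $W_i$ is defined there by a formula of depth at most $i$. The resulting instance of $\Diamond\alpha$ belongs to $L$ and has depth at most $i+2$, so it holds at $a$. Thus the frame is an $L$-frame. To decide satisfiability, search through all models within the size bound and test their frames by Proposition~\ref{prop:frames}. \qed
\end{proof}

\subsection{Cores}\label{sect:cores}

A \emph{homomorphism} from $(Q,\cB)$ to $(Q',\cB')$ is a map $g\colon Q\to Q'$ with $g[B]\in\cB'$ for all $B\in\cB$. Composing a coloring with a homomorphism gives a coloring. Two templates are \emph{equivalent} if there are homomorphisms in both directions.

Fix a proper logic $L$. Among its nonempty templates, choose one that is maximal in the homomorphism preorder. Let $(Q,\cB)$ be an equivalent template with as few colors as possible, that is, its core~\cite{hn04}. It has the following properties.
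\begin{itemize}
\item $\cB$ is nonempty and contains no singleton.
\item There is no $\cB$-coloring at any world of an $L$-frame.
\item If $\cB$ has a homomorphism to a template of $L$, then there is one back.
\item Every homomorphism from $\cB$ to itself is a bijection, since otherwise its image would be a smaller equivalent template. Its inverse is one of its powers, and so is a homomorphism as well.
\end{itemize}

We now locate two truth values in $Q$. Fix an inclusion-maximal $B\in\cB$, and consider the sets that are maximal among the subsets of $B$ not belonging to $\cB$. They are nonempty and cover $B$, because $\cB$ contains no singleton. Let $C_+,C_-,C_3,\dots,C_r$ be a minimal subfamily covering $B$. It has at least two members, since $B\in\cB$. By minimality there are colors $\cf\in C_+$ and $\ct\in C_-$, each of which lies in no other member of this subfamily. Put
$$\cC(*)=\{B,C_3,\dots,C_r\},\qquad\cC(q)=\{B'\setminus\{q\}\mid q\in B'\in\cB\}\quad\text{for }q\in Q.$$
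All members of these families are nonempty. For $\KM$ we simply have $C_+=\{\cf\}$, $C_-=\{\ct\}$ and $\cC(*)=\{\{\cf,\ct\}\}$.

\begin{lemma}\label{lem:core}
\begin{enumerate}
\item $C_+,C_-\notin\cB$, but $C_+\cup\{\ct\}\in\cB$ and $C_-\cup\{\cf\}\in\cB$.
\item If $C\in\cC(*)$ and $\emptyset\ne D\subseteq\{\cf,\ct\}$, then $C\cup D\in\cB$.
\item If $C\cup\{q'\}\in\cB$ for all $C\in\cC(*)$, then $q'\in C_+\cup C_-$.
\item If $C\cup\{q'\}\in\cB$ for all $C\in\cC(q)$, then $q'=q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every subset of $B$ that properly contains a member of the cover belongs to $\cB$. This gives the first two claims. In the third, $q'\in B$ by the maximality of $B$, and $q'\notin C_i$ for $i\ge3$ because $C_i\notin\cB$. In the fourth, the map that sends $q$ to $q'$ and fixes all other colors is a homomorphism from $\cB$ to itself, hence a bijection. \qed
\end{proof}

\section{Lower Bounds for McKinsey-Type Logics}\label{sect:lower}

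Throughout this section, $L$ is a proper logic and the notation of Section~\ref{sect:cores} is in force.

\subsection{Definitions}\label{sect:systems}

Both lower bounds pass through one combinatorial device. It describes sets of clauses whose variables are themselves clauses of the previous stage.

\begin{definition}
A \emph{clause system} is a finite set $S$ of \emph{sorts}. Each sort $s$ is either \emph{free} or \emph{tested}, and comes with
\begin{itemize}
\item disjoint sets $\lit(s),\aux(s)\subseteq S$ of \emph{literal} and \emph{auxiliary} sorts, where $\aux(s)$ is empty if $s$ is free,
\item a family $\req(s)$ of subsets of $\lit(s)$, the \emph{requirements}, and
\item a \emph{sign} $\sg_s(t)\in\{+,-\}$ for each $t\in S$.
\end{itemize}
\end{definition}

Sets that we do not specify are empty, and signs that we do not specify are $+$. We say that a literal sort $t$ is \emph{required} if $\{t\}\in\req(s)$.

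We define a finite set $s_n$ for each sort $s$ and each \emph{stage} $n\ge0$. Elements are tagged with their sort, so different sorts have disjoint sets. For $G\subseteq S$, let $G_n=\bigcup_{t\in G}t_n$. We start with $s_0=\{\emptyset\}$. Each element $e\in t_n$ is a set, and we read it as a clause. A set $Z$ \emph{satisfies $e$ for $s$} if
$$\sg_s(t)=+\ \text{ and }\ e\cap Z\ne\emptyset,\qquad\text{or}\qquad\sg_s(t)=-\ \text{ and }\ e\not\subseteq Z.$$
A set $Y\subseteq\lit(s)_n$ is \emph{admissible} for $s$ if
\begin{enumerate}
\item $Y$ meets $G_n$ for every $G\in\req(s)$, and
\item in case $s$ is tested, no $Z$ satisfies all elements of $Y\cup\aux(s)_n$ for $s$.
\end{enumerate}
The elements of $s_{n+1}$ are the inclusion-minimal admissible subsets of $\lit(s)_n$.

\subsection{Clause Systems and Modal Formulas}\label{sect:formulas}

\begin{theorem}\label{thm:realize}
From a clause system one can compute in polynomial time a modal formula $\chi$ and, for each sort $s$, a propositional formula also called $s$, such that for all $n$:
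\begin{enumerate}
\item[(a)] If $s\wedge\Box^{\le n}\chi$ is $L$-satisfiable, then $s_n\ne\emptyset$.
\item[(b)] If $s_{n+1}\ne\emptyset$, then $s\wedge\Box^{\le n}\chi$ is $L$-satisfiable.
\end{enumerate}
\end{theorem}

We first construct $\chi$. We use the following \emph{labels}, represented by pairwise inconsistent propositional formulas.
\begin{itemize}
\item A \emph{constant} $c_q$ for each $q\in Q$.
\item A \emph{public} label $s$ for each sort $s$.
\item The \emph{private} labels of each sort $s$. These are the pairs $(s,t)$ with $t\in\aux(s)$, the \emph{markers} $(s,q)$ with $q\in Q$, and, if $s$ is tested, the \emph{guards} $(s,\kappa,C)$ with $\kappa\in Q\cup\{*\}$ and $C\in\cC(\kappa)$.
\end{itemize}
The labels $t$ and $(s,t)$, and the worlds that carry them, \emph{have sort} $t$.

For each tested sort $s$, every label gets a \emph{kind} in $Q\cup\{*\}$. The constant $c_q$ has kind $q$, and public labels have kind $*$. Now consider a private label of a sort $t$, and let $\sigma=\sg_s(t)$. A marker $(t,q)$ with $q\in C_\sigma$ has kind $q$. Every other private label of $t$ has kind $\cf$ if $\sigma=+$, and kind $\ct$ if $\sigma=-$. Thus
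\begin{equation}\label{eq:kinds}
\text{the private labels of $t$ have kinds in $C_\sigma$, and its markers attain all of $C_\sigma$.}
\end{equation}
The kind of a world is the kind of its label. Intuitively, a world of sort $s$ uses its guards to force each world of kind $q$ to take the color $q$. The worlds of kind $*$ serve as Boolean variables.

The formula $\chi$ has depth one and states the following about the current world.
\begin{enumerate}
\item[($\chi$1)] If it has sort $s$, then each successor has a public label from $\lit(s)$ or a private label of $s$. Each marker of $s$ labels some successor, and for each $G\in\req(s)$ some successor has a public label from $G$.
\item[($\chi$2)] If its label is a marker of a tested sort, then each successor is labeled $c_q$ for some $q\in B$, and all these labels occur.
\item[($\chi$3)] If its label is a guard $(s,\kappa,C)$, then it has a successor labeled $c_q$ for each $q\in C$, and a successor of kind $\kappa$ for $s$. Every successor is of one of these two forms.
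\end{enumerate}

\begin{proof}[of part (a)]
By Theorem~\ref{thm:fine} we may work in a model on an $L$-frame. By induction on $n$, we assign a value $\val_n(y)\in s_n$ to each world $y$ that has a sort $s$ and satisfies $\Box^{\le n}\chi$. This proves (a). We maintain that each member of $\val_{n+1}(y)$ is $\val_n(z)$ for a successor $z$ of $y$ with a public label.

Let $\val_0(y)=\emptyset$. For the step, let $y$ have sort $s$ and satisfy $\Box^{\le n+1}\chi$. Let $Y\subseteq\lit(s)_n$ be the set of values $\val_n(z)$ of the successors $z$ with public labels. It suffices to show that $Y$ is admissible, for then we can take a minimal admissible subset as $\val_{n+1}(y)$. The requirements hold by ($\chi$1).

Assume that $s$ is tested and that some $Z$ satisfies $Y\cup\aux(s)_n$ for $s$. We define a map $f\colon W\to Q$. A world of kind $q\in Q$ for $s$ gets color $q$. A world $z$ with a public label gets color $\ct$ if $\val_{n-1}(z)$ is defined and lies in $Z$. All other worlds get color $\cf$. We check that $f[R(y')]\in\cB$ for each $y'\in R(y)$.

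If $y'$ is a marker, then $f[R(y')]=B$ by ($\chi$2). If $y'$ is a guard $(s,q,C)$, then $f[R(y')]=C\cup\{q\}$, which is in $\cB$ by the definition of $\cC(q)$. If $y'$ is a guard $(s,*,C)$, then Lemma~\ref{lem:core}(2) applies.

Otherwise $y'$ has a sort $t\in\lit(s)\cup\aux(s)$, and $\val_n(y')$ lies in $Y\cup\aux(s)_n$. So $Z$ satisfies this clause. In particular the clause is nonempty, and $n\ge1$. By ($\chi$1) and~\eqref{eq:kinds}, the privately labeled successors of $y'$ show exactly the colors in $C_{\sg_s(t)}$. The other successors have colors in $\{\cf,\ct\}$. If the sign is $+$, one of them has its value in $Z$, so $f[R(y')]=C_+\cup\{\ct\}$. If the sign is $-$, one of them has its value outside $Z$, so $f[R(y')]=C_-\cup\{\cf\}$. Both sets are in $\cB$.

Hence $f$ is a $\cB$-coloring at $y$, which is impossible in an $L$-frame. \qed
\end{proof}

\begin{proof}[of part (b)]
We build a finite model. It has an unlabeled world $o$, a world $c_q$ with label $c_q$ for each $q\in Q$, and \emph{layers} $0,\dots,n+1$. Layer $j$ contains
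\begin{itemize}
\item a world $(\lambda,e)$ with label $\lambda$, for each label $\lambda$ that has a sort $t$ and each $e\in t_j$,
\item one world for each marker, and
\item if $j\ge1$, a world $(s,\kappa,C,z)$ with label $(s,\kappa,C)$, for each guard $(s,\kappa,C)$ and each world $z$ of kind $\kappa$ for $s$ that is a constant or lies in layer $j-1$.
\end{itemize}
The world $o$, the constants, the worlds of layer $0$ and the markers of free sorts see only $o$. The remaining worlds lie in some layer $j\ge1$ and have the following successors. A marker sees the $c_q$ with $q\in B$. A world $(s,\kappa,C,z)$ sees $z$ and the $c_q$ with $q\in C$. A world $(\lambda,e)$ of sort $t$ sees, in layer $j-1$, the publicly labeled worlds that correspond to the members of $e$, and all worlds with a private label of $t$.

The formula $\chi$ holds at all worlds outside layer $0$. So for $e\in s_{n+1}$, the world $(s,e)$ of layer $n+1$ satisfies $s\wedge\Box^{\le n}\chi$. It remains to show that we have an $L$-frame.

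Every world has a successor. The world $o$ and the constants are thin, and so are the markers that lie in layer $0$ or belong to free sorts. Therefore every world sees a thin world, except possibly a world $x=(\lambda,e)$ of a tested sort $s$ in a layer $j\ge2$. Assume that $f$ is a $\cB_\alpha$-coloring at such a world $x$, for a template $\cB_\alpha$ of $L$.

For $q\in B'\in\cB$, the world $x$ sees $(s,q,B'\setminus\{q\},c_q)$, whose successors are exactly the constants for $B'$. So $q\mapsto f(c_q)$ is a homomorphism from $\cB$ to $\cB_\alpha$. By Section~\ref{sect:cores} there is a homomorphism back, and the composition of the two has an inverse homomorphism. After composing $f$ with these maps, we may therefore assume that $f$ is a $\cB$-coloring at $x$ with $f(c_q)=q$ for all $q$.

Let $z$ be a world of kind $\kappa$ for $s$ in layer $j-2$. The guards seen by $x$ ensure $C\cup\{f(z)\}\in\cB$ for all $C\in\cC(\kappa)$. By Lemma~\ref{lem:core}, we get $f(z)=\kappa$ if $\kappa\in Q$, and $f(z)\in C_+\cup C_-$ if $\kappa=*$. Let $Z$ be the set of those elements of stage $j-2$ whose publicly labeled world has a color outside $C_+$.

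Consider a clause $e'\in e\cup\aux(s)_{j-1}$, of sort $t$ and sign $\sigma=\sg_s(t)$. It is represented by a successor $y'$ of $x$. By~\eqref{eq:kinds}, the privately labeled successors of $y'$ show exactly the colors in $C_\sigma$. As $C_\sigma\notin\cB$, the world for some member of $e'$ has a color outside $C_\sigma$. If $\sigma=+$, this member is in $Z$. If $\sigma=-$, its color lies in $C_+$, so it is not in $Z$. Thus $Z$ satisfies all of $e\cup\aux(s)_{j-1}$ for $s$, contradicting $e\in s_j$. \qed
\end{proof}

\subsection{Monotone Programs}\label{sect:programs}

Clause systems are inconvenient to write by hand, so we introduce a small language that compiles into them.

A \emph{predicate} on finite sets $A_1,\dots,A_r$, where $r\ge0$, is a statement $T(X_1,\dots,X_r)$ about subsets $X_i\subseteq A_i$ that remains true when the $X_i$ are enlarged. We write $\vec X$ for tuples of sets, order them by componentwise inclusion, and write $\overline Z$ for the complement of $Z$. Let $\Min(T)$ be the set of minimal tuples satisfying $T$. For $F\subseteq\Min(T)$, let
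$$\In_T(F,\vec X)\iff e\subseteq\vec X\text{ for some }e\in F.$$

\begin{definition}
A \emph{program} starts with a one-element set and continues with a list of lines. Each line uses earlier sets and predicates to introduce one of the following.
\begin{enumerate}
\item[(P1)] The predicate $\Meet(X,Y)$, meaning $X\cap Y\ne\emptyset$, on $A,A$; or the predicate $\Both(X,Y)$, meaning that $X\ne\emptyset$ and $Y\ne\emptyset$, on $A,A'$.
\item[(P2)] The set $\Min(T)$ together with the predicate $\In_T$.
\item[(P3)] A predicate $T(\vec X)\iff\forall\vec Z\,(T_1\vee\dots\vee T_m)$, where $m\ge0$. Each $Z_j$ ranges over the subsets of an earlier set, and each argument of each $T_l$ is some $X_i$, some $Z_j$ or some $\overline{Z_j}$.
\end{enumerate}
\end{definition}

The size of a program is the length of its text. The sets that it defines may be far larger.

\begin{lemma}\label{lem:compile}
Given a program whose last predicate has no arguments, one can compute in polynomial time a clause system, a sort $s$ and a number $d$ in unary, such that $s_d=s_{d+1}$ and this set is nonempty if and only if the predicate is true.
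\end{lemma}

\begin{proof}
We arrange the sorts in \emph{levels}. Level $0$ consists of one free sort without literal sorts, and a sort on level $h+1$ refers only to sorts on level $h$. For a sort $s$ on level $h$, the set $s_n$ is then the same for all $n\ge h$, and we identify $s$ with this set.

At each moment, some sorts on the top level are called \emph{domains}, and some predicates are \emph{available}. The arguments of an available predicate $T$ are pairwise distinct domains. It comes with the specification of a sort $[T]$ for the next level, whose literal sorts are these domains and whose elements are the minimal tuples of $T$. Initially, the only domain is the one-element sort on level $0$.

\smallskip\noindent\emph{Steps.}
A \emph{step} adds one level. This level contains $[T]$ for each available $T$. For each domain $A$, it also contains a free sort whose only literal sort is $A$, and $A$ is required. That sort consists of the unit clauses $\{a\}$, $a\in A$. We identify it with $A$, and it replaces $A$ as a domain. In a step we can make any of the following available.
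\begin{enumerate}
\item[(S1)] The predicate $X\ne\emptyset$ on one domain, or $\Both$ on two. Use a free sort all of whose literal sorts are required.
\item[(S2)] The predicate $\In_T$ for a previously available $T$, with $[T]=\Min(T)$ as a new domain. Use a tested sort whose literal sorts are $[T]$, with sign $-$, and the arguments of $T$, with sign $+$. Indeed, negative clauses $F$ and positive unit clauses $\vec X$ are jointly unsatisfiable exactly if some $e\in F$ is contained in $\vec X$.
\item[(S3)] Let $\mathcal N$ and $\mathcal P$ be disjoint sets of previously available predicates. Declare some domains to be positive inputs and some others to be negative inputs. The new predicate has the inputs as arguments. It says that one cannot choose a subset $Z_A$ of each domain $A$ so that
\begin{itemize}
\item $Z_A$ contains the argument if $A$ is a positive input, and is disjoint from it if $A$ is a negative input,
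\item every $N\in\mathcal N$ is false on the sets $Z_A$, and
\item every $P\in\mathcal P$ is false on the sets $\overline{Z_A}$.
\end{itemize}
Use a tested sort with the inputs as literal sorts, signed accordingly, and with the auxiliary sorts $[N]$, of sign $-$, and $[P]$, of sign $+$. This is correct because $N$ is false on a tuple exactly if the tuple contains no element of $[N]$, and likewise for $P$.
\end{enumerate}
Every previously available $T$ stays available. For this, apply (S3) with $\mathcal N=\{T\}$, $\mathcal P=\emptyset$ and the arguments of $T$ as positive inputs.

\smallskip\noindent\emph{Copies.}
A \emph{copy} of a set of the program is a domain with a fixed bijection to that set. We maintain that each set introduced so far has a copy, that $\Meet$ is available on any two copies of the same set, and that each predicate introduced so far is available on some tuple of distinct copies.

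Suppose that $T$ is available with an argument $A$, and that $A'$ is a copy of the same set which is not an argument of $T$. We can \emph{move} $T$ from $A$ to $A'$. Apply (S3) with $\mathcal N=\{T\}$, with $\mathcal P$ consisting of $\Meet$ on $A,A'$, with $A'$ as negative input, and with the other arguments of $T$ as positive inputs. The conditions force $Z_A$ to contain the argument given for $A'$, and they allow $Z_A$ to equal it.

We can also create a fresh copy from a copy $A$. Apply (S2) to the predicate $X\ne\emptyset$ on $A$. This yields a new copy $A'$ and $\Meet$ on $A',A$. By moving, we get $\Meet$ between $A'$ and all other copies.

\smallskip\noindent\emph{Lines.}
Lines (P1) and (P2) are now immediate. For a line (P3), create two fresh copies $U^+,U^-$ for each variable $U$ among $\vec X,\vec Z$, and a fresh copy $O$ for each argument position of each disjunct. Move each disjunct to the copies for its positions. Then apply (S3), with the copies $X_i^+$ as positive inputs, to express the following conditions.
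\begin{itemize}
\item Every disjunct is false. (Put it into $\mathcal N$.)
\item $Z_{U^+}$ and $Z_{U^-}$ are disjoint. (Put their $\Meet$ into $\mathcal N$.)
\item $Z_O\cup Z_{U^-}$ is the whole set if position $O$ holds $U$, and $Z_O\cup Z_{U^+}$ is the whole set if it holds $\overline U$. (Put their $\Meet$ into $\mathcal P$.)
\end{itemize}
If some $\vec Z$ falsifies all disjuncts, we satisfy these conditions by taking $Z_{U^+}=U$, $Z_{U^-}=\overline U$, and the actual arguments as the sets $Z_O$. Conversely, given a solution, put $Z_j=Z_{Z_j^+}$. Each $Z_O$ then contains the corresponding actual argument, so all disjuncts are false by monotonicity. The new predicate is therefore the one defined by the line.

We have used polynomially many steps and sorts. After one more step, let $s=[T]$ for the last predicate $T$, and let $d$ be its level. This sort is $\{\emptyset\}$ if $T$ is true, and empty otherwise. \qed
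\end{proof}

\subsection{Quantifying over Elements}\label{sect:quantifiers}

Rule (P3) includes disjunction, the predicate that is always false, and the permutation, identification and addition of arguments. The statement $X\ne\emptyset$ is $\Meet(X,X)$. Three further operations each take a constant number of lines.
\begin{itemize}
\item \emph{Fixing an argument to the whole set:} $T(A,\vec Y)\iff\forall Z\,(\overline Z\ne\emptyset\vee T(Z,\vec Y))$.
\item \emph{Substitution.} Let $\langle\vec X\rangle_T=\{e\in\Min(T)\mid e\subseteq\vec X\}$. If $\Lambda$ is a predicate with first argument on $\Min(T)$, then
$$\Lambda(\langle\vec X\rangle_T,\vec Y)\iff\forall Z\,\bigl(\In_T(\overline Z,\vec X)\vee\Lambda(Z,\vec Y)\bigr),$$
because the first disjunct is false exactly if $Z\supseteq\langle\vec X\rangle_T$.
\item \emph{Conjunction:} $T_1(\vec X)\wedge T_2(\vec X)\iff\Both(\langle\vec X\rangle_{T_1},\langle\vec X\rangle_{T_2})$.
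\end{itemize}

What is missing is an existential quantifier over elements. A predicate may hold for a set $X$ although it holds for no single element of $X$. This is how unintended successors show up in our setting. For a predicate $T(X,\vec Y)$, define
$$T^\circ(X,\vec Y)\iff T(\{a\},\vec Y)\text{ for some }a\in X.$$
The next lemma is the key to the lower bound. It shows that the cost of this quantifier is only the iterated logarithm of the size of its range.

\begin{lemma}\label{lem:exists}
Let $T$ be a predicate of a program whose first argument ranges over the subsets of $A$, where $|A|\le\tow(k)$. Then $T^\circ$ can be defined by $O(k+1)$ further lines, computable from $k$ and the argument list of $T$.
\end{lemma}

\begin{proof}
Replacing $T$ by its conjunction with $X\ne\emptyset$ does not change $T^\circ$. So we may assume that each $e\in\Min(T)$ has a nonempty first component $e^1\subseteq A$. Say that such a predicate has \emph{order $k$} if $A$ can be colored with $\tow(k)$ colors so that no set $e^1$ with at least two elements is monochromatic. Giving each element its own color shows that $T$ has order $k$. We prove the lemma for all predicates of order $k$, by induction on $k$.

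If $k=0$, every $e^1$ is a singleton, and so $T^\circ=T$. Let $k\ge1$, and let $\vec A'$ be the sets underlying the other arguments of $T$. Define a predicate on $\Min(T)$ by
$$\Lambda(F)\iff\forall Z\,\bigl(\In_T(F,Z,\vec A')\vee\In_T(F,\overline Z,\vec A')\bigr).$$
Say that $Z$ \emph{splits} $e$ if $e^1$ meets both $Z$ and $\overline Z$. Then $\Lambda(F)$ means that no $Z$ splits all members of $F$. In particular $\Lambda(\emptyset)$ is false, and $\Lambda(\{e\})$ holds exactly if $e^1$ is a singleton. It follows that
$$T^\circ(X,\vec Y)\iff\Lambda^\circ(\langle X,\vec Y\rangle_T).$$
It therefore suffices to show that $\Lambda$ has order $k-1$.

Write the $\tow(k)$ colors on $A$ as bit strings of length $\tow(k-1)$. If $|e^1|\ge2$, then two elements of $e^1$ differ in some bit, and we color $e$ by the position of one such bit. Color the other $e\in\Min(T)$ arbitrarily. Let $F$ be a minimal set satisfying $\Lambda$ with $|F|\ge2$. By minimality, $|e^1|\ge2$ for all $e\in F$. If all members of $F$ had the color $i$, then the set of elements of $A$ whose $i$-th bit is $1$ would split all of them. This contradicts $\Lambda(F)$, so $F$ is not monochromatic. \qed
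\end{proof}

\begin{lemma}\label{lem:types}
From a typed sentence one can compute in polynomial time a program whose last predicate has no arguments and is true exactly if the sentence is.
\end{lemma}

\begin{proof}
Say that a predicate $T$ \emph{represents} a relation $\rho$ if $T(\{a_1\},\dots,\{a_r\})$ is equivalent to $\rho(a_1,\dots,a_r)$. Represented relations are closed under conjunction and disjunction. Suppose that the program contains $V_i$ and the predicate $\Full_i(X)$, meaning $X=V_i$. Then they are also closed under quantification over $V_i$, by Lemma~\ref{lem:exists} and monotonicity:
\begin{align*}
\exists a\;T(\{a\},\vec Y)&\iff T^\circ(V_i,\vec Y),\\
\forall a\;T(\{a\},\vec Y)&\iff\forall Z\,\bigl(\Full_i(\overline Z)\vee T(Z,\vec Y)\bigr).
\end{align*}

By induction on $i$, we introduce $V_i$, the predicate $\Full_i$, and a predicate $\Neq_i$ representing inequality on $V_i$. For $i=0$, take the initial set, the predicate $X\ne\emptyset$, and the false predicate. For the step, define
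$$T(X,Y)\iff\forall Z\,\bigl(\Full_i(\overline Z)\vee\Meet(X,Z)\vee\Meet(Y,Z)\bigr).$$
This says that $X\cup Y=V_i$. So $\Min(T)$ consists of the pairs $(b,\overline b)$ with $b\subseteq V_i$, and we identify it with $V_{i+1}$. Then $\Full_{i+1}(F)$ is $\forall Z\,\In_T(F,Z,\overline Z)$.

The statement $\Neq_i^\circ(\overline Z,\{a\})$ is false exactly if $Z\supseteq V_i\setminus\{a\}$. Hence for $a\in V_i$ and $b\in V_{i+1}$,
\begin{align*}
a\notin b&\iff\forall Z\,\bigl(\Neq_i^\circ(\overline Z,\{a\})\vee\In_T(\{b\},Z,V_i)\bigr),\\
a\in b&\iff\forall Z\,\bigl(\Neq_i^\circ(\overline Z,\{a\})\vee\In_T(\{b\},V_i,Z)\bigr).
\end{align*}
So membership and non-membership are represented. Then so is inequality on $V_{i+1}$, because $b\ne b'$ means that some $a$ lies in one of the two sets and not in the other. This completes the induction.

Carry out this construction up to the highest type in the sentence. Then put the sentence into negation normal form and represent its subformulas from the inside out. Each connective or quantifier takes polynomially many lines. \qed
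\end{proof}

\subsection{The Main Result: A Dichotomy for McKinsey-Type Logics}\label{sect:main}

\begin{theorem}\label{thm:main}
Let $L$ be any McKinsey-type logic.
\begin{enumerate}
\item If some template of $L$ contains a singleton, then $L$ is inconsistent.
\item If all templates of $L$ are empty, then $L=\lo D$, and $L$-\textsf{SAT} is $\PSPACE$-complete.
\item In all other cases, $L$-\textsf{SAT} is $\TOWER$-complete.
\end{enumerate}
\end{theorem}

\begin{proof}
The first two cases are Proposition~\ref{prop:trivial}, together with the known complexity of $\lo D$~\cite{lad77,sp06}. In the third case $L$ is proper, and Theorem~\ref{thm:fine} gives the upper bound. For the lower bound, take a typed sentence. Lemmas~\ref{lem:types} and~\ref{lem:compile} turn it into a clause system, a sort $s$ and a number $d$ such that $s_d=s_{d+1}$ is nonempty exactly if the sentence is true. By Theorem~\ref{thm:realize}, this holds exactly if $s\wedge\Box^{\le d}\chi$ is $L$-satisfiable. The reduction runs in polynomial time, so Proposition~\ref{prop:types} completes the proof. \qed
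\end{proof}

\subsection{Global Consequence}\label{sect:global}

The clause systems used so far are acyclic. Theorem~\ref{thm:realize} also allows sorts that refer to themselves, and a global assumption lets such a system run for arbitrarily many stages.

\begin{theorem}\label{thm:global}
The global consequence relation of every proper McKinsey-type logic is undecidable. More precisely, it is $\Sigma^0_1$-complete.
\end{theorem}

\begin{proof}
The relation is recursively enumerable because $L$ is decidable. For hardness, let $M$ be a deterministic Turing machine with a one-way infinite tape, started on the empty tape. It is $\Sigma^0_1$-hard to decide whether $M$ visits only finitely many cells, since a machine can be made to claim a new cell after each simulated step.

Write configurations as infinite words over an alphabet $\Sigma$, with exactly one \emph{head letter} that also records the state. Let a halting configuration be its own successor. Consider four conditions on words $u,v\in\Sigma^n$:
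\begin{itemize}
\item $\mathrm{Init}(u)$: $u$ is a prefix of the initial configuration.
\item $\mathrm{Out}(u)$: $u$ contains no head letter.
\item $\mathrm{Same}(u,v)$: $u=v$.
\item $\mathrm{Step}(u,v)$: $u$ and $v$ are prefixes of some configuration and of its successor.
\end{itemize}
As languages over $\Sigma$ or $\Sigma^2$, these are regular and closed under prefixes. So they are recognized by partial deterministic automata in which every state accepts. Take the four state sets to be disjoint.

For $i\in\{1,2\}$ and $a\in\Sigma$, let $w(i,a)$ be a free sort whose literal sorts are all $w(i,b)$, $b\in\Sigma$. Its only requirement is the set of all these sorts. We identify $w(i,a)_0$ with $\{a\}$, and the element $\{u\}$ of $w(i,a)_{n+1}$ with the word $au$. Then $w(i,a)_n$ is a copy of $a\Sigma^n$, and each word of length at least two is a unit clause on its tail.

For each transition of an automaton from a state $p$ to a state $p'$ on a letter $\vec a=(a_1,\dots,a_r)$, where $r\in\{1,2\}$, let $(p,\vec a)$ be a tested sort. Its literal sorts are the $w(i,a_i)$ for $i\le r$, all required and of sign $+$. Its auxiliary sorts are all sorts $(p',\vec b)$, of sign $-$.

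We claim that $(p,\vec a)_{n+1}$ consists of the sets $\{u_1,\dots,u_r\}$ with $u_i\in w(i,a_i)_n$ such that $(u_1,\dots,u_r)$ is accepted from $p$. For $n=0$, the requirements leave only the candidate $\{a_1,\dots,a_r\}$. It is admissible because elements of stage $0$ are empty clauses, and $\vec a$ is accepted from $p$. For $n\ge1$, a set of positive unit clauses contradicts the negative auxiliary clauses exactly if it contains words whose tails form one of these clauses. By induction, this means that the tails are accepted from $p'$. This proves the claim.

Finally, let $g$ be a tested sort without literal sorts. Its auxiliary sorts are the $(p,\vec a)$ where $p$ is an initial state. The sign is $+$ for Init and Same, and $-$ for Step and Out. For $n\ge1$, let $x_u$ and $y_u$ denote the two copies of the word $u\in\Sigma^n$. Then $g_{n+1}$ is nonempty exactly if the following clauses are unsatisfiable:
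$$x_u\ \text{ for }\mathrm{Init}(u),\qquad x_u\vee y_u\ \text{ for all }u,$$
$$\neg x_u\vee\neg y_v\ \text{ for }\mathrm{Step}(u,v),\qquad\neg x_u\ \text{ for }\mathrm{Out}(u).$$
These clauses force $x_u$ for all $u$ reachable by Step from the initial prefix. If no such $u$ satisfies Out, they are satisfied by making $x_u$ true for the reachable words and $y_u$ true for the others. A prefix containing the head letter determines its successor under Step. Hence $g_{n+1}\ne\emptyset$ if and only if the head of $M$ ever leaves the first $n$ cells.

Let $\chi$ be given by Theorem~\ref{thm:realize}. If $M$ visits finitely many cells, some $g_n$ is empty, and so $\Box^{\le n}\chi\to\neg g\in L$. Otherwise $g\wedge\Box^{\le n}\chi$ is $L$-satisfiable for all $n$. So $\neg g$ is a global consequence of $\chi$ exactly if $M$ visits finitely many cells. \qed
\end{proof}

\subsection{Applications}\label{sect:applications}

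\begin{corollary}
The McKinsey logic $\KM$ and all of Lemmon's logics $\KM_k$ are $\TOWER$-complete and have undecidable global consequence relations.
\end{corollary}

\begin{proof}
We have $\KM=\KM_1$. The template of $\KM_k$ consists of all sets of at least two among $2^k$ colors, so $\KM_k$ is proper. \qed
\end{proof}

The two theorems also limit what model constructions can achieve.

\begin{corollary}
Let $L$ be a proper McKinsey-type logic.
\begin{enumerate}
\item No elementary recursive function of $|\phi|$ bounds the size of the smallest $L$-frame on which an $L$-satisfiable formula $\phi$ can be satisfied.
\item There are $\chi$ and $\phi$ such that $\phi$ is not a global consequence of $\chi$, although $\phi$ holds throughout every model on a finite $L$-frame in which $\chi$ holds everywhere.
\end{enumerate}
\end{corollary}

\begin{proof}
Whether a finite frame is an $L$-frame can be tested in exponential time. So a bound as in the first claim would decide $L$-\textsf{SAT} in elementary recursive time, contradicting Theorem~\ref{thm:main} and the time hierarchy theorem. If the second claim failed, the complement of the global consequence relation would be recursively enumerable, contradicting Theorem~\ref{thm:global}. \qed
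\end{proof}

Finally, we compare our logics with their first-order limit. Lemmon~\cite{lem77} showed that the union $\KM^\infty$ of the logics $\KM_k$ is the elementary logic of the frames in which every world sees a thin world; see also~\cite{gh07}. The following observation is routine, and we claim no novelty for it. It shows that the complexity of all the finite stages disappears in the limit.

\begin{proposition}
$\KM^\infty$-\textsf{SAT} is $\PSPACE$-complete.
\end{proposition}

\begin{proof}
Ladner's reduction~\cite{lad77} produces formulas that are either unsatisfiable in $\lo K$ or satisfiable on a finite reflexive and transitive tree. In such a tree every world sees a leaf, which is thin. This gives hardness.

For the upper bound, modify the depth-first search for $\lo K$. An ordinary node gets one child for each diamond formula, and one additional child flagged as thin. A flagged node gets a single child, also flagged, which must witness all of its diamond formulas. All children must respect the box formulas. Nodes at the modal depth of the input see only one reflexive world. A successful search thus builds a frame in which every world sees a thin world. Conversely, a model on such a frame guides a successful search, because the successor of a thin world must itself be thin. \qed
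\end{proof}

\section{Conclusion and Future Research}\label{sect:conclusion}

We determined the complexity of the McKinsey logic and of all logics axiomatized by rank-one formulas behind one diamond. Apart from $\lo D$, every consistent logic in this class is $\TOWER$-complete and has an undecidable global consequence relation. So the range between $\NP$ and $\PSPACE$, which suffices for all universal Horn conditions, is already far exceeded by a standard axiom of depth two.

Fine's upper bound holds for all finitely axiomatized uniform extensions of $\lo D$, and our classification covers only part of them. The next step would be to classify all uniform axioms of depth two, and axioms with several diamonds in front of a rank-one formula. We also do not know whether every finitely axiomatizable logic between $\KM$ and $\KM^\infty$ is $\TOWER$-hard. Finally, Theorem~\ref{thm:global} concerns derivability. Our argument does not determine the complexity of global consequence over the Kripke frames for $\KM$.

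\end{document}
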